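\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm, a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{{\rm U}}
\newcommand{\B}{{\rm B}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\vp}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
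\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Spherical representations of\\ quantum affine symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum affine symmetric pair consists of a quantum affine algebra and a coideal
subalgebra, such as a twisted $q$-Yangian. We show that every such pair of
untwisted type is a Gelfand pair: the invariants of the subalgebra in a
finite-dimensional irreducible representation form a space of dimension at most one.
This holds for all Satake diagrams, all parameters and all $q$ which are not roots of
unity. If an invariant exists, then the roots of the Drinfeld polynomials are stable
under an explicit reflection. The converse holds away from the fixed points of the
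reflection, which gives an affine Cartan--Helgason theorem. For the twisted
$q$-Yangians with transcendental $q$ we find all irreducible tensor products of
fundamental modules having an invariant, with no restriction on the roots.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra. An involution of the loop algebra
$\g[t,t^{-1}]$ which inverts the loop parameter gives rise to a coideal subalgebra $\B$ of
the quantum affine algebra $\U$ of $\g$. The twisted $q$-Yangians $\Y'_q(\oa_N)$ and
$\Y'_q(\spa_N)$ of Molev, Ragoucy and Sorba~\cite{mrs} and the $q$-Onsager algebra are
the best known examples. The general construction, in terms of affine Satake diagrams, is
due to Kolb~\cite{ko}. The finite-dimensional irreducible representations of the
symplectic twisted $q$-Yangians were classified by Gow and Molev~\cite{gm}, who obtained
them as subquotients of restrictions of $\U$-modules. Those of the $q$-Onsager algebra were
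studied by Ito and Terwilliger~\cite{it}.

Harmonic analysis on a symmetric space starts from a question about restriction: which
irreducible representations have a vector invariant under the subgroup, and how many such
vectors are there? These vectors and representations are called {\it spherical}. For
finite-dimensional Lie algebras the answer is the Cartan--Helgason theorem. Its quantum
version was found by Noumi~\cite{no} in the orthogonal and symplectic cases and by
Letzter~\cite{le} in general. It rests on the fact that a spherical vector is determined by
its highest weight component. This fact fails for finite-dimensional representations of
quantum affine algebras. For instance, $\Y'_q(\spa_2)$ contains $\U_q(\sll_2)$, so that its
invariants have weight zero, while the space of $\U_q(\sll_2)$-invariants in an irreducible
$\U$-module can have arbitrarily large dimension.

The affine question also arises in the theory of integrable systems, where spherical vectors
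are known as integrable boundary states; see \cite{dl}, \cite{go}. For rational $\gl_N$ spin
chains with a basis of Bethe vectors, their uniqueness is a consequence of the overlap
formulas of Gombor~\cite{go}; see \cite[App.~C]{egr}. A $K$-matrix is a spherical vector in a
tensor product of two modules. Appel and Vlaar~\cite{av} proved that $K$-matrices exist, and
that they are unique for generic values of the spectral parameter. We know of no earlier
result which applies to arbitrary irreducible $\U$-modules. The corresponding statements for
$p$-adic groups are the uniqueness of linear periods due to Jacquet and Rallis~\cite{jr}
and the description of distinguished generic representations due to Matringe~\cite{ma}.

Our main result, Theorem~\ref{thm:main}, states that
\[
\dim L^{\B}\leqslant 1
\]
for every finite-dimensional irreducible $\U$-module $L$. Here the untwisted affine type,
the Satake diagram and the parameters of $\B$ are arbitrary, and $q$ is any nonzero complex
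number which is not a root of unity. The module $L$ is labelled by a multiset of pairs
$(i,a)$, where $a$ runs over the suitably normalized inverse roots of the $i$-th Drinfeld
polynomial. The theorem also shows that if $L$ is spherical, then this multiset is stable
under a reflection $(i,a)\mapsto(\eta i,C/a)$, with an explicit diagram automorphism $\eta$
and constant $C$. We then prove that the condition is sufficient, provided that no $a^2$
equals $\pm C$ times a rational power of $q$ (Theorem~\ref{thm:ch}). For irreducible
tensor products of fundamental modules we remove this proviso and reduce the problem to a
finite list of modules (Theorem~\ref{thm:stand}). The list is settled for both families of
twisted $q$-Yangians and for all split pairs with standard parameters
(Theorem~\ref{thm:tw}).

The outline of the uniqueness proof is that of Gelfand and Kazhdan~\cite{gk}: an
anti-automorphism is shown to fix all bi-invariant matrix elements. A second
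anti-automorphism, which fixes all irreducible modules, plays the role of the involution of
M\oe glin, Vign\'eras and Waldspurger~\cite{mvw}. There are no double cosets to examine in the
quantum setting. Instead, we show that the first anti-automorphism multiplies the leading
terms of a spanning set by powers of $q$. It is an involution on matrix elements, and $-1$ is
not a power of $q$, so it must act trivially. No passage to the limit $q\to1$ is involved,
and so the result holds for all spectral parameters and all the values of $q$ above.

The classification of spherical modules given here is not complete. We do not decide the
existence of a spherical vector in an arbitrary irreducible module whose labels violate the
proviso. Theorem~\ref{thm:tw}, unlike the other results, is proved only for transcendental $q$.

\section{Quantum affine symmetric pairs}

This section fixes the notation and describes the effect of some automorphisms on
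irreducible modules. Throughout, $q$ is a nonzero complex number which is not a root of
unity. We choose a logarithm of $q$ and set $\Gamma=\{q^x\mid x\in\QQ\}$. This group is
torsion-free, and so
\begin{equation}\label{minus}
-1\notin\Gamma.
\end{equation}

\subsection{Quantum affine algebra and its representations}

Let $W$ be the Weyl group of $\g$, let $P$ be its weight lattice and let
$\varpi_1,\dots,\varpi_n$ be the fundamental weights. Denote by $I=\{0,1,\dots,n\}$ the set
of nodes of the untwisted affine diagram, by $Q=\bigoplus_{i\in I}\ZZ\al_i$ the affine root
lattice and by $\delta=\sum d_i\al_i$ the null root. We regard $Q/\ZZ\delta$ as a sublattice
of $P$. Short roots have square length $2$, and $q_i=q^{(\al_i,\al_i)/2}$.

The algebra $\U$ has generators $E_i,F_i$ with $i\in I$ and $K_\mu$ with $\mu\in Q$. The
relations are $K_\mu K_\nu=K_{\mu+\nu}$, $K_0=K_\delta=1$ for the elements $0,\delta\in Q$,
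the quantum Serre relations and
\[
K_\mu E_i=q^{(\mu,\al_i)}E_iK_\mu,\qquad K_\mu F_i=q^{-(\mu,\al_i)}F_iK_\mu,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
From now on $K_i$ stands for $K_{\al_i}$, also when $i=0$. The counit is $\ve$ and the coproduct
is given by
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\qquad
\Delta(K_\mu)=K_\mu\ot K_\mu.
\]
The algebra is graded by $Q$. We write $\U^+$ and $\U^0$ for the subalgebras generated by
the $E_i$ and by the $K_\mu$, respectively.

All $\U$-modules are assumed to be finite-dimensional and of type $1$. For an automorphism
$\psi$ we denote by $M^\psi$ the module $M$ with $x$ acting as $\psi(x)$. For an
anti-automorphism $\psi$ we denote by $M^\psi$ the dual space with the action
$(xg)(u)=g(\psi(x)u)$. The following maps will be used.
\begin{itemize}
\item The {\it rescalings} $E_i\mapsto t_iE_i$, $F_i\mapsto t_i^{-1}F_i$,
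$K_\mu\mapsto K_\mu$, where $t_i\in\CC^\times$.
\item The automorphisms $\pi$ of the affine diagram. They act on $\U$, $Q$ and $P$.
We call $\pi$ {\it inverting} if it acts on $P$ as an element of $-W$.
\item For $\ga=(\ga_i)\in(\CC^\times)^I$, the automorphism
\[
\om_\ga:\quad E_i\mapsto\ga_i^{-1}F_i,\qquad F_i\mapsto\ga_iE_i,\qquad K_\mu\mapsto K_{-\mu}.
\]
\item For a diagram automorphism $\pi$, the anti-automorphism
\[
\vk_\pi:\quad E_i\mapsto q_i^{-1}E_{\pi i}K_{\pi i}^{-1},\qquad
F_i\mapsto q_i^{-1}F_{\pi i}K_{\pi i},\qquad K_\mu\mapsto K_{-\pi\mu}.
\]
It is the composition of the antipode with $\pi$ and a rescaling.
\end{itemize}
The first two kinds of maps preserve the coproduct and the last two reverse it.

Let $V$ be a fundamental module, that is, an irreducible module with the highest weight
$\varpi_i$. For $\mu\in W\varpi_i$ and $k\in I$ put $r=\langle\mu,\al_k^\vee\rangle$. Let
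$S_k$ act on the line $V_\mu$ as the divided power $F_k^{(r)}$ if $r\geqslant0$ and as
$E_k^{(-r)}$ if $r\leqslant0$. These operators define an action of the affine Weyl group on
the sum of the lines $V_\mu$; see \cite[Sec.~39.3]{lu}, \cite{ka}. A product of them which
takes $V_\mu$ to itself will be called a {\it loop}. It is a monomial in $\U$ whose degree
is a multiple of $\delta$.

\begin{lemma}\label{lem:loop}
There is $a\in\CC^\times$ such that every loop of degree $r\delta$ acts as $a^r$.
\end{lemma}

\begin{proof}
By conjugation we may take $\mu=\varpi_i$. Its stabilizer in the affine Weyl group is
generated by the translation by $\al_i^\vee$, which has degree $\pm\delta$, and by
reflections. Each of these reflections has degree $0$ and acts trivially, since it is
conjugate to some $S_k$ applied at a weight orthogonal to $\al_k$.
\end{proof}

A rescaling multiplies $a$ by $\prod t_k^{d_k}$, and the fundamental modules with a given
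highest weight are permuted transitively by the rescalings. Hence $V$ is determined by its
{\it label} $(i,a)$, and we write $V=V_i(a)$. The number $a$ differs from the inverse root
of the Drinfeld polynomial by a factor in $\pm q^{\ZZ}$ which depends only on $i$;
see \cite[Sec.~3]{na}.

For a finite multiset $\mm$ of labels, let $L(\mm)$ be the composition factor of
$\bigotimes_{(i,a)\in\mm}V_i(a)$ which contains the highest weight. It does not depend on the
order of the factors, and $\mm\mapsto L(\mm)$ is a bijection onto the set of isomorphism
classes of irreducible modules \cite[Ch.~12]{cp}. The module $L(\mm)\ot L(\nn)$ is
irreducible if $a/b\notin\pm\Gamma$ for all $(i,a)\in\mm$ and $(j,b)\in\nn$;
see \cite{ch}, \cite{fm}.

\begin{lemma}\label{lem:twist}
Twisting by $\pi$, $\om_\ga$ or $\vk_\pi$ acts on the modules $L(\mm)$ label by label, and
\[
V_i(a)^{\pi}\cong V_j(a),\qquad
V_i(a)^{\om_\ga}\cong V_j\Big(a^{-1}\prod_k\ga_k^{-d_k}\Big),\qquad
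V_i(a)^{\vk_\pi}\cong V_j(a),
\]
where $\varpi_j$ lies in the $W$-orbit of $\pi^{-1}\varpi_i$, $-\varpi_i$ and
$-\pi^{-1}\varpi_i$, respectively. In particular, if $\pi$ is inverting, then
$L^{\vk_\pi}\cong L$ for every irreducible module $L$.
\end{lemma}

\begin{proof}
The first claim holds because these maps preserve or reverse the coproduct and take extremal
weights to extremal weights. The index $j$ is found from the weights. The map $\pi$ takes a
loop of degree $\delta$ to such a loop, while $\om_\ga$ takes it to $\prod\ga_k^{-d_k}$ times a
loop of degree $-\delta$.

On a vector of weight $\mu$ with $\langle\mu,\al_k^\vee\rangle=-r$ the element
$(q_k^{-1}E_kK_k^{-1})^r$ acts as $E_k^r$, because the exponent of $q_k$ is
$\sum_{p=0}^{r-1}(r-1-2p)=0$. Similarly, $(q_k^{-1}F_kK_k)^r$ acts as $F_k^r$ if
$\langle\mu,\al_k^\vee\rangle=r$. Thus the transpose of a loop in $V^{\vk_\pi}$ is the loop in
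$V$ obtained by reversing the word and applying $\pi$. The two loops have the same degree.
\end{proof}

\subsection{Coideal subalgebras}

A {\it Satake diagram} is a pair $(X,\tau)$ of the following kind. The set $X$ is a proper
subset of $I$, whose nodes are called {\it black}; the other nodes are {\it white}. The map
$\tau$ is a diagram automorphism with $\tau^2=1$ which preserves $X$ and acts on it as $-w_X$,
where $w_X$ is the longest element of the Weyl group of $X$. Finally,
\begin{equation}\label{adm}
\langle\al_i,\rho_X^\vee\rangle\in\ZZ\qquad\text{for all white $i$ with $\tau i=i$},
\end{equation}
where $\rho_X^\vee$ is half the sum of the positive coroots of $X$. Put $\theta=-w_X\tau$. This
is an involution of $Q$ with $\theta\delta=-\delta$. Its fixed lattice $Q^\theta$ is spanned by
the $\al_j$ with $j\in X$ and the differences $\al_i-\al_{\tau i}$.

Let $\U_X$ be the subalgebra generated by $E_j,F_j,K_j^{\pm1}$ with $j\in X$. Denote by $T$ the
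Lusztig automorphism of $\U$ attached to $w_X$, in the conventions of \cite[Ch.~8]{ja}, and by
$\Tc$ the corresponding operator on modules. We have $\Tc xu=T(x)\Tc u$,
$T(K_\mu)=K_{w_X\mu}$ and
\begin{equation}\label{Tblack}
T(E_j)=-F_{\tau j}K_{\tau j},\qquad T^{-1}(F_j)=-E_{\tau j}K_{\tau j},\qquad j\in X.
\end{equation}
The operator $\Tc$ fixes $\U_X$-invariant vectors and functionals. For a white node $k$, a
reduced expression of $w_X$ provides a monomial $Z_k$ in divided powers of the black $E_j$
with the following property. If $u$ is $\U_X$-invariant, so that $E_ku$ and $F_ku$ are a
lowest and a highest vector for $\U_X$, then
\begin{equation}\label{Z}
\Tc E_ku=Z_kE_ku,\qquad \Tc^{-1}F_ku=Z'_kF_ku,
\end{equation}
where $Z'_k$ is obtained from $Z_k$ by replacing each $E_j$ with $F_j$.

Let $I_{\rm ns}$ be the set of white nodes fixed by $\tau$ and not adjacent to $X$. For the
white nodes $i$ choose parameters $c_i\in\CC^\times$ and $s_i\in\CC$, subject to the usual
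conditions \cite{ko}, \cite{bk}. Namely, $c_i=c_{\tau i}$ if $(\al_i,\theta\al_i)=0$, and
$s_i=0$ unless $i\in I_{\rm ns}$ and $\langle\al_i,\al_k^\vee\rangle$ is even for all
$k\in I_{\rm ns}$. The subalgebra $\B$ is generated by $\U_X$, the $K_\mu$ with
$\mu\in Q^\theta$, and the elements
\[
B_i=F_i-c_i\,T(E_{\tau i})K_i^{-1}+s_iK_i^{-1},\qquad i\notin X.
\]
It is a right coideal: $\Delta(\B)\subset\B\ot\U$.

\begin{definition}
A vector $v$ in a $\U$-module $M$ is {\it spherical} if $bv=\ve(b)v$ for all $b\in\B$. These
vectors form a subspace $M^{\B}$, and $M$ is called {\it spherical} if $M^{\B}\ne0$.
\end{definition}

Explicitly, $v$ is invariant under $\U_X$ and the $K_\mu$ with $\mu\in Q^\theta$, and
\begin{equation}\label{sph}
F_iv=c_i\,\Tc E_{\tau i}K_i^{-1}v+s_i(1-K_i^{-1})v,\qquad i\notin X.
\end{equation}
All vectors $K_\mu v$ are then $\U_X$-invariant, and $K_{\tau i}v=K_iv$. The coideal property
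implies
\begin{equation}\label{coid}
b(v\ot u)=v\ot bu,\qquad b\in\B,\quad v\in M^{\B}.
\end{equation}
So tensor products of spherical vectors are spherical.

\begin{lemma}\label{lem:R}
There is a graded subalgebra $R\subset\U^+\cap T^{-1}(\U^+)$ which contains all white $E_k$
and has the following property: if $e\in R$ has degree $\beta$ and $j\in X$, then
$eE_j-q^{(\al_j,\beta)}E_je\in R$.
\end{lemma}

\begin{proof}
For white $k$, the space $\ad(\U_X)E_k\subset\U^+$ is an irreducible $\U_X$-module with the
highest vector $T(E_k)$ \cite[Sec.~3]{ko}. It is spanned by vectors obtained from $T(E_k)$ by
applying the operators $\ad(F_j)e=F_jeK_j-eF_jK_j$. Since $F_jK_j\in T(\U^+)$ by
\eqref{Tblack}, it lies in $T(\U^+)$. The subalgebra $R'$ generated by these spaces is
therefore contained in $\U^+\cap T(\U^+)$. It is stable under the operators
$\ad(E_j)e=E_je-q^{(\al_j,\beta)}eE_j$. Let $R$ be the image of $R'$ under the
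anti-automorphism which fixes all $E_i,F_i$ and inverts all $K_\mu$. This anti-automorphism
conjugates $T$ into $T^{-1}$ \cite[Ch.~8]{ja}, and the claims follow.
\end{proof}

\begin{lemma}\label{lem:satake}
Suppose that $\tau$ is not inverting. Then $s_i=0$ and $c_i=c_{\tau i}$ for all white $i$, and
there is an inverting automorphism $\pi$ which preserves $X$ and commutes with $\tau$.
\end{lemma}

\begin{proof}
All diagram automorphisms are inverting unless $\g$ has type $A_n$ with $n\geqslant2$, $E_6$
or $D_n$. In these types $s_i\ne0$ requires $i$ to be an isolated node of $I_{\rm ns}$. Note
that $\tau$ preserves each component of $X$. A one-node component contributes $-1/2$ to
\eqref{adm} at a neighbouring node, while the components of type $D_r$ which occur below
contribute integers.

In type $A_n$ the inverting automorphisms are the reflections of the cycle, so $\tau$ is the
identity or the half-turn. If $\tau=1$, then all components of $X$ are single nodes, and by
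\eqref{adm} either $X$ is empty or the colours alternate. For the half-turn, $X$ is empty and
$\tau i$ is not adjacent to $i$. In each case the claims hold, with $\pi$ a reflection which
fixes a node.

In type $E_6$ the inverting automorphisms are the transpositions of the arms, so $\tau=1$. The
components of $X$ have type $A_1$ or $D_4$. By \eqref{adm}, the set $X$ is empty, or is the
subdiagram $D_4$, or consists of the branch node and the three end nodes. Thus $X$ is stable
under all automorphisms, and $I_{\rm ns}$ is $I$ or empty.

The diagram of type $D_n$ consists of a chain $2,\dots,n-2$ and two forks $\{0,1\}$ and
$\{n-1,n\}$. For $n\geqslant5$ the involutions exchanging the forks are inverting. For $n=4$
the map $\tau$ is a transposition, and we label the nodes so that it preserves the forks. Let
$p$ be the number of forks whose two nodes are swapped by $\tau$. The assumption on $\tau$
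means that $p\not\equiv n\pmod2$.

A component of $X$ is either a single node or contains both nodes of a fork. Suppose that a
one-node component lies in the chain, or in a fork whose other node is white. By \eqref{adm}
the colours then alternate along the chain. Moreover, a fork next to a black node is white and
swapped, and a fork next to a white node has exactly one black node. This gives $p\equiv n$, a
contradiction. The same congruence holds if $X$ is connected of type $D_n$. Hence both nodes
of each fork have the same colour. We can take $\pi=1$ for even $n$, and take $\pi$ to be the
swap of one fork for odd $n$.

It remains to examine the parameters. Assign a number to each end of the diagram: $0$ for a
white fixed fork, $1$ for a white swapped fork, and $r\geqslant2$ if the black nodes at that
end form the diagram $D_r$. Here $D_2=A_1\times A_1$ and $D_3=A_3$. There are no other black
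nodes. If the two numbers are $r$ and $r'$, then $p\equiv r+r'$. A white swapped fork is
adjacent to a black node only if $r+r'=n$, and $I_{\rm ns}$ has an isolated node only if
$r+r'=n-2$. Both cases are excluded, which proves the claims about $c_i$ and $s_i$.
\end{proof}

\section{Multiplicity one theorem}

We first construct an anti-automorphism $\si$ and show that an irreducible spherical module
carries a $\si(\B)$-invariant functional. Then we prove that the resulting matrix elements are
fixed by $\si$.

\subsection{Invariant functionals}

Put $\ga_j=1$ for black $j$, and for white $i$ put
\[
\ga_i=c_i\,q^{\ell_i/2},\qquad \ell_i=(\al_i,\al_{\tau i}+w_X\al_i).
\]
Note that $\ell_i=\ell_{\tau i}$. Set $\om=\om_\ga$ and $\si=\vk_\tau\circ\om$. Then $\si$ is
the anti-automorphism given by
\begin{equation}\label{sigma}
\si(F_i)=\ga_iq_i^{-1}E_{\tau i}K_{\tau i}^{-1},\qquad
\si(E_i)=\ga_i^{-1}q_i^{-1}F_{\tau i}K_{\tau i},\qquad \si(K_\mu)=K_{\tau\mu}.
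\end{equation}
Its square is the rescaling with $t_i=\ga_{\tau i}/\ga_i$. Define an involution $\eta$ of the
Dynkin diagram of $\g$ by the condition $\varpi_{\eta i}\in W\tau\varpi_i$, and set
\begin{equation}\label{dagger}
(i,a)^\dagger=(\eta i,\,C/a),\qquad C=\prod_{i\notin X}\big(c_i\,q^{\ell_i/2}\big)^{-d_i}.
\end{equation}
By Lemma~\ref{lem:twist} we have
\begin{equation}\label{Lsigma}
L(\mm)^\si\cong L(\mm^\dagger).
\end{equation}

\begin{lemma}\label{lem:omega}
If $v$ is spherical, then $\om(b)v=\ve(b)v$ for all $b\in\B$.
\end{lemma}

\begin{proof}
Only the case $b=B_i$ needs a check. The vector $K_iv$ is $\U_X$-invariant in the twisted
module $M^\om$. Applying the first relation in \eqref{Z} there, and then the second in $M$, we
get
\[
\om(B_i)v=\ga_iE_iv-c_i\ga_{\tau i}^{-1}\,\Tc^{-1}F_{\tau i}K_iv+s_iK_iv.
\]
Now use \eqref{sph} for the node $\tau i$, along with $K_{\tau i}v=K_iv$ and
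$K_{w_X\al_i}v=K_iv$. Since $s_i=0$ unless $\tau i=i$ and $w_X\al_i=\al_i$, we find that
\[
\Tc^{-1}F_{\tau i}K_iv=q^{(\al_i,\al_{\tau i})}K_{w_X\al_i}\Tc^{-1}F_{\tau i}v
=c_{\tau i}\,q^{\ell_i}E_iv+s_iq_i^2(K_i-1)v.
\]
The terms with $E_iv$ cancel, because $\ga_i\ga_{\tau i}=c_ic_{\tau i}q^{\ell_i}$. If
$s_i\ne0$, then $\ga_i=c_iq_i^2$. Hence $\om(B_i)v=s_iv$ in all cases.
\end{proof}

\begin{prop}\label{prop:func}
An irreducible spherical module $L$ has a nonzero functional $f$ such that
\begin{equation}\label{cosph}
f(\si(b)u)=\ve(b)f(u),\qquad b\in\B,\quad u\in L.
\end{equation}
\end{prop}

\begin{proof}
If $\tau$ is inverting, put $\pi=\tau$. Otherwise take $\pi$ from Lemma~\ref{lem:satake}. In
this second case consider the rescaling with $t_j=1$ for black $j$, and with $t_i=t_{\tau i}$
and $t_i^2=c_i$ for white $i$. It carries the pair $(\B,\si)$ with all $c_i=1$ to the given
one, so we may assume that all $c_i=1$.

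In both cases the diagram automorphism $\pi'=\pi^{-1}\tau$ preserves $\B$ and commutes with
$\om$. Hence $\si=\vk_\pi\circ\om\circ\pi'$. By Lemma~\ref{lem:twist}, there is a nondegenerate
bilinear form on $L$ with $(xu,u')=(u,\vk_\pi(x)u')$. Take a spherical vector $v\ne0$ and set
$f(u)=(v,u)$. Then Lemma~\ref{lem:omega} gives
\[
f(\si(b)u)=\big(\om(\pi'(b))v,u\big)=\ve(b)f(u).\qedhere
\]
\end{proof}

\subsection{Bi-invariant matrix elements}

Let $\Fc_r\subset\U$ be the span of the monomials in the generators which have at most $r$
factors $E_k$ or $F_k$ with white $k$. These subspaces are stable under $T^{\pm1}$ and $\si$.
Fix a spherical vector $v$ in a module $M$ and put $M_r=\Fc_rv$, with $M_r=0$ for $r<0$. For a
word $J=(j_1,\dots,j_p)$ in the alphabet $I$ set
\[
F_J=F_{j_1}\dots F_{j_p},\qquad \nu_J=\al_{j_1}+\dots+\al_{j_p},
\]
and denote by $|J|$ the number of its white letters.

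\begin{lemma}\label{lem:span}
The space $M_r$ is spanned by the vectors $K_\mu F_Jv$ with $\mu\in Q$ and $|J|\leqslant r$.
\end{lemma}

\begin{proof}
Let $M'_r$ be the span of these vectors. It is stable under $\U^0$ and the black $F_j$. It is
also stable under the black $E_j$, as they can be moved to the right, where they annihilate
$v$. A white $F_k$ maps $M'_{r-1}$ to $M'_r$. Finally, let $k$ be white and $|J|\leqslant r-1$.
Then $E_kF_Jv\in F_JE_kv+M'_{r-1}$, while $E_kv\in M'_1$ by \eqref{Z} and \eqref{sph}. So $E_k$
also maps $M'_{r-1}$ to $M'_r$.
\end{proof}

Define elements $x_J\in\U$ by $x_\varnothing=1$ and
\[
x_{kJ}=F_kx_J\quad\text{for white $k$},\qquad
x_{jJ}=F_jx_J-q^{(\al_j,\nu_J)}x_JF_j\quad\text{for black $j$}.
\]
The element $x_J$ has degree $-\nu_J$, and $x_Jv=F_Jv$. The next lemma is the main step of the
proof.

\begin{lemma}\label{lem:lead}
For every word $J$ there is $\lambda\in\Gamma$ such that
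\[
\si(x_J)v\equiv\lambda\,\Tc^{-1}F_Jv\mod M_{|J|-1}.
\]
\end{lemma}

\begin{proof}
We first verify by induction that
\begin{equation}\label{inR}
\si(x_J)=e_JK_{-\tau\nu_J}\qquad\text{for some $e_J\in R$ of degree $\tau\nu_J$},
\end{equation}
where $R$ is the algebra of Lemma~\ref{lem:R}. By \eqref{sigma}, the element $e_{kJ}$ is a
multiple of $e_JE_{\tau k}$ for white $k$. For black $j$ the element $e_{jJ}$ is a multiple of
$e_JE_{\tau j}-q^{(\al_j,\nu_J)}E_{\tau j}e_J$. Both lie in $R$.

Now we prove the lemma by induction on the length of the word. It is clear for the empty word.
Suppose that it holds for $J$ and put $r=|J|$. Let $\lambda',\lambda'',\dots$ denote elements of
$\Gamma$.

Let $j$ be black. Since $\si(F_j)v=0$, we have
\[
\si(x_{jJ})v=-q^{(\al_j,\nu_J)}\si(F_j)\si(x_J)v
\equiv-\lambda' E_{\tau j}K_{\tau j}^{-1}\,\Tc^{-1}F_Jv\mod M_{r-1}.
\]
The vector $\Tc^{-1}F_Jv$ is an eigenvector of $K_{\tau j}$ with an eigenvalue in $\Gamma$. By
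\eqref{Tblack}, the right hand side therefore equals
$\lambda''\,T^{-1}(F_j)\Tc^{-1}F_Jv=\lambda''\,\Tc^{-1}F_{jJ}v$, as required.

Let $k$ be white. By \eqref{sph} and \eqref{sigma},
\[
\si(F_k)v=c_kq^{\ell_k/2}q_k^{-1}E_{\tau k}K_k^{-1}v
\equiv q^{\ell_k/2}q_k^{-1}\,T^{-1}(F_k)v\mod M_0.
\]
By \eqref{inR}, the element $T(e_J)$ belongs to $\U^+$, and its monomials have $r$ white
factors. So its commutator with $F_k$ lies in $\Fc_{r-1}$. Applying $T^{-1}$, we see that
$e_J$ commutes with $T^{-1}(F_k)$ modulo $\Fc_{r-1}$. Moving $K_{-\tau\nu_J}$ past
$T^{-1}(F_k)$ only produces a power of $q$. Hence, modulo $M_r$,
\[
\si(x_{kJ})v=\si(x_J)\si(F_k)v\equiv\lambda'\,T^{-1}(F_k)\si(x_J)v
\equiv\lambda''\,T^{-1}(F_k)\Tc^{-1}F_Jv=\lambda''\,\Tc^{-1}F_{kJ}v.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gelfand}
Let $v$ be a spherical vector in a module $M$ and let $f$ be a functional on $M$ satisfying
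\eqref{cosph}. Then the matrix element $\vp(x)=f(xv)$ satisfies $\vp\circ\si=\vp$.
\end{prop}

\begin{proof}
The subalgebra generated by $\U_X$ and the $K_\mu$ with $\mu\in Q^\theta$ is preserved by
$\si$, together with its counit. So $f$ is invariant under this subalgebra.

Suppose that $x$ has degree $\nu=\sum\nu_i\al_i$ and $\vp(x)\ne0$. Conjugating $x$ by $K_\mu$
shows that $\nu$ is orthogonal to $Q^\theta$. Then $\nu+\theta\nu$ has square length zero, so
it is a multiple of $\delta$. It is fixed by $\theta$ and hence equals $0$. Therefore
$\nu_i=\nu_{\tau i}$ for all white $i$, which gives $\si^2(x)=x$. We conclude that
$\vp\circ\si^2=\vp$.

It follows that $\vp-\vp\circ\si$ changes sign under $\si$. This function is the matrix element
of the module $M\oplus M^\si$ attached to the spherical vector $(v,f)$ and the functional
$(u,g)\mapsto f(u)-g(v)$. The latter is invariant under $\U_X$ and the $K_\mu$ with
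$\mu\in Q^\theta$. Changing notation, we are reduced to the following claim.

\medskip
{\it If $v$ is spherical, $f$ is invariant under $\U_X$ and the $K_\mu$ with
$\mu\in Q^\theta$, and $\vp\circ\si=-\vp$, then $\vp=0$.}
\medskip

We show by induction on $r$ that $f(M_r)=0$. Suppose that $f(M_{r-1})=0$ and let $|J|=r$. The
space $M_{r-1}$ is stable under $\U^0$, so Lemma~\ref{lem:lead} gives
\[
\vp\big(\si(x_JK_\mu)\big)=f\big(K_{\tau\mu}\si(x_J)v\big)
=\lambda f\big(K_{\tau\mu}\Tc^{-1}F_Jv\big)=\lambda f\big(K_{w_X\tau\mu}F_Jv\big)
=\lambda f(K_\mu F_Jv).
\]
Here we used $f\circ\Tc^{-1}=f$ and $\mu-w_X\tau\mu\in Q^\theta$. On the other hand,
\[
\vp\big(\si(x_JK_\mu)\big)=-\vp(x_JK_\mu)=-q^{(\mu,\nu_J)}f(K_\mu F_Jv).
\]
By \eqref{minus} we have $\lambda\ne-q^{(\mu,\nu_J)}$. Hence $f(K_\mu F_Jv)=0$, and
$f(M_r)=0$ by Lemma~\ref{lem:span}.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
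For every finite-dimensional irreducible $\U$-module $L=L(\mm)$ we have
\[
\dim L^{\B}\leqslant1.
\]
If $L^{\B}\ne0$, then $\mm=\mm^\dagger$, where the reflection $\dagger$ is given by
\eqref{dagger}.
\end{thm}

\begin{proof}
Suppose that $L$ is spherical and fix a functional $f$ as in Proposition~\ref{prop:func}. Let
$v$ be any nonzero spherical vector and put $\vp(x)=f(xv)$. By Proposition~\ref{prop:gelfand}
we have $\vp\circ\si^{-1}=\vp$. If $xv=0$, then for all $y\in\U$
\[
f(\si(x)yv)=\vp(\si(x)y)=\vp(\si^{-1}(y)x)=0.
\]
As $v$ generates $L$, this means that $xf=0$ in the module $L^\si$. Thus there is a
homomorphism $L\to L^\si$ which takes $v$ to $f$. Both modules are irreducible, so it is an
isomorphism, and $\mm=\mm^\dagger$ by \eqref{Lsigma}. By Schur's lemma, the isomorphisms
obtained from any two choices of $v$ are proportional. Hence so are the two vectors.
\end{proof}

Let $M^*$ be the dual module defined by the antipode. The evaluation and coevaluation maps
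give an isomorphism
\begin{equation}\label{hom}
\Hom_{\B}(M,M')\cong(M'\ot M^*)^{\B}.
\end{equation}
This yields a uniqueness statement for $K$-matrices at individual values of the spectral
parameter. Its hypothesis does not involve $\B$.

\begin{cor}
If the $\U$-module $M'\ot M^*$ is irreducible, then $\dim\Hom_{\B}(M,M')\leqslant1$. \qed
\end{cor}

\begin{example}
Take $\g=\sll_2$, $X=\{1\}$ and $\tau=1$, which is the case of $\Y'_q(\spa_2)$. Then
$\ell_0=0$ and $C=c_0^{-1}$. The $\U_X$-invariants in $V_1(a)\ot V_1(b)$ are spanned by
$v=u_+\ot u_--q\,u_-\ot u_+$, where $u_-=F_1u_+$. We have
\[
F_0v=\frac{a-q^2b}{ab}\,u_+\ot u_+,\qquad \Tc E_0K_0^{-1}v=(a-q^2b)\,u_+\ot u_+.
\]
If $a=q^2b$, then $v$ spans a $\U$-submodule. Otherwise $v$ is spherical exactly when $ab=C$.
\end{example}

\section{Classification of spherical representations}

We turn to the converse of the second part of Theorem~\ref{thm:main}. Uniqueness will be used
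here as a tool for proving existence.

\subsection{Cartan--Helgason theorem}

\begin{prop}\label{prop:exist}
For every multiset of labels $\nn$, the module $L(\nn^\dagger)\ot L(\nn)$ is spherical.
\end{prop}

\begin{proof}
We use the spectral $K$-matrices of Appel and Vlaar \cite[Theorem~1]{av}, whose results are
valid for any $q$ which is not a root of unity. They provide an automorphism $\chi$ such that,
for every module $M$, there is a nonzero $\B$-homomorphism $M_z\to(M_z)^\chi$ over $\CC((z))$.
Here $M_z$ is the twist of $M$ by a rescaling whose coefficients are powers of $z$. Up to
isomorphism, twisting by $\chi$ is twisting by a composition of $\tau$ with some $\om_{\ga'}$.
The intertwining equations are linear with coefficients in $\CC[z,z^{-1}]$. So they have a
solution over this ring which does not vanish at $z=1$. Hence $\Hom_{\B}(M,M^\chi)\ne0$.

Choose $M$ with $M^*\cong L(\nn)$. By \eqref{hom}, the module $M^\chi\ot L(\nn)$ is spherical.
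By Lemma~\ref{lem:twist}, the labels of $M^\chi$ are the pairs $(\eta i,C'/a)$ with
$(i,a)\in\nn$, for a constant $C'$ which does not depend on $\nn$. To find it, let $\nn$ be a
single label $(i,a)$ with generic $a$. Then $V_{\eta i}(C'/a)\ot V_i(a)$ is irreducible and
spherical, and Theorem~\ref{thm:main} forces $C'=C$.
\end{proof}

\begin{thm}\label{thm:ch}
Suppose that $a^2\notin\pm C\,\Gamma$ for all $(i,a)\in\mm$. Then $L(\mm)$ is spherical if and
only if $\mm=\mm^\dagger$. In this case the spherical vector is unique up to a scalar factor.
\end{thm}

\begin{proof}
In view of Theorem~\ref{thm:main} we only need to prove sufficiency. Let $\mm=\mm^\dagger$. The
map $a\mapsto C/a$ permutes the cosets of $\pm\Gamma$ which occur in $\mm$ and fixes none of
them. Choose one coset from each orbit, and let $\nn$ consist of the labels of $\mm$ lying in
the chosen cosets. Then $L(\nn^\dagger)\ot L(\nn)$ is irreducible and isomorphic to $L(\mm)$.
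It is spherical by Proposition~\ref{prop:exist}.
\end{proof}

\subsection{Tensor products of fundamental modules}

An irreducible module $L$ is called {\it real} if $L\ot L$ is irreducible. For real modules,
spherical tensor factors can be cancelled.

\begin{prop}\label{prop:cancel}
Suppose that $L=L_1\ot L_2$ is irreducible and real, and that $L_1$ is spherical. Then $L$ is
spherical if and only if $L_2$ is spherical.
\end{prop}

\begin{proof}
Let $v_1\ne0$ be a spherical vector of $L_1$. If $L_2$ is spherical, then so is $L$ by
\eqref{coid}. Conversely, let $v\ne0$ be a spherical vector of $L$. By Theorem~\ref{thm:main}
the multisets of labels of $L$ and $L_1$ are stable under $\dagger$, and hence so is that of
$L_2$. By Proposition~\ref{prop:exist}, there is a spherical vector $w\ne0$ in $L_2\ot L_2$.
As $L$ is irreducible, there is an isomorphism of $\U$-modules
$\check R:L_1\ot L_2\to L_2\ot L_1$. Both
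\[
v\ot v\qquad\text{and}\qquad(1\ot\check R\ot1)(v_1\ot v_1\ot w)
\]
are nonzero spherical vectors of the irreducible module $L\ot L$. By Theorem~\ref{thm:main}
they are proportional. The second one lies in $v_1\ot L_2\ot L_1\ot L_2$. Therefore
$v=v_1\ot v_2$ for some $v_2\in L_2$, and $v_2$ is spherical by \eqref{coid}.
\end{proof}

We call $L(\mm)$ {\it standard} if the tensor product of the fundamental modules $V_i(a)$ with
$(i,a)\in\mm$ is irreducible, and so coincides with $L(\mm)$. Standard modules are real.
Indeed, fundamental modules are real, and a tensor product of irreducible modules is
irreducible if this holds for every pair of factors \cite{he}.

The labels fixed by $\dagger$ are the pairs $(i,\pm\sqrt C\,)$ with $\eta i=i$. There are at
most $2n$ of them. Denote by $\mm_0$ the set of those fixed labels which occur in $\mm$ with odd
multiplicity.

\begin{thm}\label{thm:stand}
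A standard module $L(\mm)$ is spherical if and only if $\mm=\mm^\dagger$ and $L(\mm_0)$ is
spherical.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $\mm=\mm^\dagger$. Then
$\mm=\nn^\dagger+\nn+\mm_0$ for some $\nn$, and
$L(\mm)\cong\big(L(\nn^\dagger)\ot L(\nn)\big)\ot L(\mm_0)$. Now apply
Propositions~\ref{prop:exist} and~\ref{prop:cancel}.
\end{proof}

\subsection{Twisted $q$-Yangians and split pairs}

We finish by working out Theorem~\ref{thm:stand} for two families, both with $\tau=1$ and
$\eta=1$.
\begin{itemize}
\item[(a)] The split pairs: $\g$ is arbitrary, $X$ is empty and all $s_i=0$.
\item[(b)] $\g=\sll_N$ with $N$ even, and $X=\{1,3,\dots,N-1\}$.
\end{itemize}
By \cite[Sec.~11]{ko}, the twisted $q$-Yangians correspond to case (a) with $\g=\sll_N$ and to
case (b), for $\oa_N$ and $\spa_N$, respectively. They differ from $\B$ by a central
subalgebra, which comes from the use of $\gl_N$.

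\begin{thm}\label{thm:tw}
Suppose that $q$ is transcendental. A standard module $L(\mm)$ is spherical if and only if
$\mm$ is stable under $(i,a)\mapsto(i,C/a)$ and each of the labels $(i,\sqrt C\,)$ and
$(i,-\sqrt C\,)$ has even multiplicity in $\mm$
\begin{itemize}
\item for all $i$, in case {\rm(a)};
\item for all odd $i$, in case {\rm(b)}.
\end{itemize}
\end{thm}

\begin{proof}
After a rescaling we may assume that $c_i=q^{-\ell_i/2}$. Then all $\ga_i=1$ and $C=1$.

{\it Sufficiency.} By Theorem~\ref{thm:stand} and \eqref{coid}, it is enough to show that in
case (b) the modules $V_i(\pm1)$ with even $i$ are spherical. Here $N\geqslant4$ and
$c_k=q^{-1}$. The module $V_i(a)$ has a basis $u_S$ indexed by the $i$-element subsets
$S\subset\ZZ/N\ZZ$. The operator $E_k$ replaces $k+1$ by $k$, and $F_k$ does the opposite. The
coefficients equal $1$ for $k\ne0$; they equal $a$ for $E_0$ and $a^{-1}$ for $F_0$.

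Let $v$ be the sum of the vectors $u_S$ over all $S$ which are unions of blocks $\{2p-1,2p\}$.
It is $\U_X$-invariant. Let $k$ be white. Then $F_k$ acts nontrivially only on the terms in
which $S$ contains the block $\{k-1,k\}$ but not the block $\{k+1,k+2\}$. It replaces the former
by $\{k-1,k+1\}$. The operator $q^{-1}\Tc E_kK_k^{-1}$ acts nontrivially only on the terms in
which $S$ contains the second block but not the first. It replaces that block by
$\{k-1,k+1\}$ as well. So \eqref{sph} holds for $k\ne0$, and for $k=0$ it reads $a^{-1}=a$.

{\it Necessity.} By Theorem~\ref{thm:stand} we may assume that all labels of the spherical
module $L=L(\mm)$ have the form $(i,\pm1)$. All the data are defined over $\QQ(q)$, so we can
treat $q$ as an indeterminate. The inverse roots of the Drinfeld polynomials lie in
$\pm q^\ZZ$. By \cite{cpw}, the highest vector generates a lattice in $L$ whose specialization
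$\bar L$ at $q=1$ is a highest weight module over $\g[t,t^{-1}]$. The action factors through
$\g\ot\CC[t]/(t^2-1)^r$ for some $r$.

Let $\epsilon_+$ and $\epsilon_-$ be polynomials in $t+t^{-1}$ which represent the idempotents
of $\CC[t]/(t^2-1)^r$ at $t=1$ and $t=-1$. Two commuting copies $\g\ot\epsilon_\pm$ of $\g$ act
on $\bar L$. The highest vector $\zeta$ has weights $\lambda^\pm$ for these copies. The numbers
$\langle\lambda^\pm,\al_i^\vee\rangle$ are the multiplicities of $(i,1)$ and $(i,-1)$ in $\mm$,
in some order.

Let $\kk$ be the fixed subalgebra of the involution $x(t)\mapsto\theta_0(x(t^{-1}))$. In case (a),
$\theta_0$ is the Chevalley involution. In case (b), $\theta_0(x)=-Gx^{\rm t}G^{-1}$, where $G$ is
block diagonal with the blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. At
$q=1$ the elements $B_i$ and the black $E_j,F_j$ become generators of $\kk$ \cite[Sec.~2]{ko}.
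The map $\si$ becomes the anti-involution $e_i\leftrightarrow f_i$, which preserves $\kk$. So
a suitable multiple of the functional of Proposition~\ref{prop:func} specializes to a nonzero
functional $\bar f$ on $\bar L$ which vanishes on $\kk\bar L$.

Let $\pp\subset\g$ be the standard parabolic subalgebra attached to $X$. Since $\theta_0$ takes
its nilradical to the opposite one, we have $\g[t,t^{-1}]=\kk+\pp[t,t^{-1}]$. Hence $\bar L$ is
generated over $\kk$ by the subspace $\bar L_0=\U(\pp[t,t^{-1}])\zeta$, and $\bar f$ does not
vanish on $\bar L_0$. The weights of $\bar L_0$ for $\g\ot\epsilon_\pm$ differ from
$\lambda^\pm$ by combinations of the $\al_j$ with $j\in X$.

Take any $i\ne0$ in case (a) and any odd $i$ in case (b). Then
$(e_i-f_i)\ot\epsilon_\pm\in\kk$. The one-parameter group generated by this element fixes
$\bar f$, and it contains the central element $-1$ of the corresponding group ${\rm SL}_2$. As
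$\langle\al_j,\al_i^\vee\rangle$ is even for all $j\in X$, this central element acts on
$\bar L_0$ as the scalar $(-1)^{\langle\lambda^\pm,\al_i^\vee\rangle}$. Hence both numbers
$\langle\lambda^\pm,\al_i^\vee\rangle$ are even.
\end{proof}

In particular, the modules $V_1(\pm\sqrt C\,)$ are not spherical in these cases, although their
labels are fixed by $\dagger$. So the assumption on the labels in Theorem~\ref{thm:ch} cannot
be dropped.

\end{document}
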